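\documentclass[12pt,a4paper]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{amsmath}
\newtheorem{lemma}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{thn}{Theorem (Nevanlinna)}
\newtheorem*{cor}{Corollary}
\def\R{\mathbb{R}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\C{\mathbb{C}}
\def\D{\mathbb{D}}
\def\cP{\mathcal{P}}
\def\cE{\mathcal{E}}
\def\dist{\operatorname{dist}}
\def\re{\operatorname{Re}}
\def\im{\operatorname{Im}}
\def\id{\operatorname{id}}
\begin{document}
\title{Newton functions with empty Fatou set}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We prove that there is a zero-free entire function whose Newton function
has empty Fatou set, and that there is an entire function without fixed
points whose Fatou set is empty. Such functions necessarily have infinite
lower order. We show that in both cases this is the only restriction on
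how slowly they can grow. The first result confirms an expectation of
W.~Bergweiler, and the second one strengthens his answer to a question of
X.~Buff.
\end{abstract}
\maketitle

\section{Introduction and results}
The \emph{Newton function} of a nonconstant entire function $f$ is
\[
N_f(z):=z-\frac{f(z)}{f'(z)}.
\]
Its fixed points in $\C$ are the zeros of~$f$, and all of them are
attracting. Hence the Fatou set of $N_f$ can be empty only if $f$ has no
zeros. We refer to~\cite{Ber93} for the basic facts on Fatou and Julia
sets of meromorphic functions.

A zero-free function has the asymptotic value~$0$, and Douady proposed
that this asymptotic value should be connected with \emph{invariant Baker
domains} of~$N_f$, that is, with invariant Fatou components in which the
iterates tend to~$\infty$. Buff and R\"uckert~\cite{BufRuc} proved that a
logarithmic singularity of $f$ over $0$ always produces an invariant
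domain of this kind; for the converse direction
see~\cite{BerDraLan,BufRuc}. Buff asked whether a transcendental entire
function can have neither fixed points nor invariant Baker domains.

Bergweiler~\cite{Ber10} constructed a zero-free entire function $f$ such
that $N_f$ is transcendental and has no invariant Baker domain. Later he
answered Buff's question by an example of the form
$z+e^{g(z)}$; see~\cite{Ber15}. The arguments in these papers do not
address Baker domains of higher period, wandering domains or attracting
cycles. It was suggested in~\cite[\S 3.2]{Ber10} that the Fatou set of a
Newton function can probably be empty. We prove this, together with an
optimal bound for the maximum modulus $M(r,f)$.

\begin{thm}\label{th1}
Let $\phi\colon[0,\infty)\to\R$ satisfy $\phi(r)\to\infty$ as
$r\to\infty$. Then there is an entire function $f$ without zeros such that
$N_f$ is transcendental, the Fatou set of $N_f$ is empty, and
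\[
\log\log M(r,f)\leq\phi(r)\log r\quad\text{for all large } r.
\]
\end{thm}

The corresponding statement in the setting of Buff's question is also
true.

\begin{thm}\label{th2}
Let $\phi$ be as in Theorem~\ref{th1}. Then there is a transcendental
entire function $F$ without fixed points such that the Fatou set of $F$ is
empty and
\[
\log\log M(r,F)\leq\phi(r)\log r\quad\text{for all large } r.
\]
\end{thm}

Since $F$ is the Newton function of $\exp\int_0^z (t-F(t))^{-1}dt$, we
obtain the following consequence.

\begin{cor}
There is an entire function $f$ such that $f$ and $f'$ have no zeros and
the Fatou set of $N_f$ is empty.
\end{cor}

In neither theorem can the hypothesis $\phi(r)\to\infty$ be weakened; see
Remark~1 in~\S\ref{remarks}. Our functions have the form $f=e^g$ and
$F(z)=z+e^{g(z)}$ with a transcendental entire function $g$ of arbitrarily
slow growth, while in~\cite{Ber10,Ber15} already the exponent $g$ has
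infinite order.

The two theorems are proved together. We start with a polynomial exponent
for which all critical points of the iterated map lie in the parabolic
basins or Baker domains at~$\infty$, or in their preimages. These domains
are then dense. Given a disk~$B$, we add one branch point to the Riemann
surface of the inverse of $-\log f$, far out on the route taken by the
iterates of~$B$. This raises the degree of the exponent by one. For a
suitable position of the branch point the new Julia set meets~$B$, while
the critical points still escape as before. Baire's theorem then gives the
result. The effect of the new branch point is described by an analogue of
the Lavaurs maps from the theory of parabolic
implosion~\cite{Dou,Lav}.

\section{Preliminaries}
\subsection{Inverse branches}
We write $D(a,r)$ for the open disk with center $a$ and radius~$r$, and
put $\D:=D(0,1)$, $\Pi^+(x):=\{\zeta:\re\zeta>x\}$ and
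$\Pi^-(x):=\{\zeta:\re\zeta<x\}$. Convergence of functions means locally
uniform convergence away from the poles of the limit, and terms $o(1)$
which depend on a complex variable are understood in the same way.

If $u_n$ is univalent in a domain $U_n$, and if every compact subset of
$\C$ lies in $U_n$ for large~$n$, then Koebe's distortion theorem gives
\begin{equation}\label{koebe}
L_n^{-1}\circ u_n\to\id,\quad\text{where } L_n(t):=u_n(0)+u_n'(0)t.
\end{equation}

Let $h\not\equiv0$ be entire and let $H$ be a primitive of~$h$. The Newton
function of $e^{-H}$ is
\[
F(z)=F_h(z):=z+\frac1{h(z)}.
\]
If $L$ is affine, then $L^{-1}\circ F_h\circ L=F_{(h\circ L)L'}$. A
\emph{branch of $H^{-1}$} in a domain is a holomorphic function $\psi$
there with $H\circ\psi=\id$. A branch is univalent and satisfies
$F\circ\psi=\psi+\psi'$. Two branches defined in convex domains which have
a common value agree in the intersection of these domains. Let
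$\rho(z)=\rho_h(z)$ be the supremum of all $r$ for which there is a branch
in $D(H(z),r)$ mapping $H(z)$ to~$z$, with $\rho(z):=0$ if $h(z)=0$.

In the coordinate $\zeta=H(z)$ the map $F$ is close to a translation
wherever $\rho$ is large. This is the idea behind the result of Buff and
R\"uckert quoted above. We need it with a second order term.

\begin{lemma}\label{step}
There is an absolute constant $R_0\geq8$ with the following property. Let
$\psi$ be a branch of $H^{-1}$ in $D(\zeta,r)$ and put
$\alpha:=\id+\frac12\log\psi'$. Then
\begin{equation}\label{deriv}
|F'(\psi(\zeta))-1|=2|\alpha'(\zeta)-1|\leq\frac4r .
\end{equation}
If $r\geq R_0$, then $F(\psi(\zeta))=\psi(\zeta^*)$, where
\[
|\zeta^*-\zeta-1|\leq\tfrac12\quad\text{and}\quad
\alpha(\zeta^*)=\alpha(\zeta)+1+O(r^{-2}),
\]
the implied constant being absolute.
\end{lemma}

\begin{proof}
The function $u(s):=(\psi(\zeta+s)-\psi(\zeta))/\psi'(\zeta)=s+bs^2+\dots$
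is univalent in $D(0,r)$. Thus $|b|\leq2/r$, and \eqref{deriv} follows
since $F'(\psi(\zeta))-1=\psi''(\zeta)/\psi'(\zeta)=2b$. For $r\geq8$ and
$|s|\leq2$ the distortion theorem and Cauchy's estimates give
$u(s)=s+bs^2+O(r^{-2})$ and $\log u'(s)=2bs+O(r^{-2})$. For large $r$,
Rouch\'e's theorem yields $s=1+O(1/r)$ with $u(s)=1$. Then
$s=1-b+O(r^{-2})$ and hence $s+\frac12\log u'(s)=1+O(r^{-2})$. We take
$\zeta^*:=\zeta+s$.
\end{proof}

\subsection{Admissible functions}\label{admissible}
Let $\cP$ be the class of nonconstant polynomials with only simple zeros,
and let $\cE$ be the class of functions $e^P$ with a nonconstant
polynomial~$P$. By the \emph{degree} of $e^P\in\cE$ we mean that of~$P$.

Let $h\in\cP\cup\cE$. Then $H$ has only finitely many critical and
asymptotic values; for $h\in\cE$ this follows from the
Denjoy--Carleman--Ahlfors theorem. We choose $R\geq1$ such that the finite
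ones lie in $D(0,R)$ and put $R_1:=R+R_0$. Then $H$ is a covering over
$\C\setminus D(0,R)$. Thus
\begin{equation}\label{Hrho}
|H(z)|\leq R+\rho(z),
\end{equation}
and each $z$ with $\re H(z)>R$ lies in the image of a branch of $H^{-1}$
in $\Pi^+(R)$. Define
\[
A(h):=\{z\in\C:\re H(F^j(z))\to+\infty\text{ as }j\to\infty\}.
\]
By Lemma~\ref{step}, $\re H(F(z))\geq\re H(z)+\frac12$ if $\rho(z)>R_0$.
Hence $A(h)$ is the set of points whose orbit enters the forward invariant
set $\{z:\re H(z)>R_1\}$. In particular, $A(h)$ is nonempty, open and
completely invariant. Lemma~\ref{step} also shows that if $\psi$ is a
branch in $\Pi^+(x)$ of the inverse of any primitive of~$h$, then
\begin{equation}\label{trap}
\psi(\Pi^+(x+R_0))\subset A(h).
\end{equation}

The critical points of $F$ are the solutions of $h'=h^2$. (For $h\in\cP$
the poles of $F$, including~$\infty$, are simple.) By~\eqref{deriv}, every
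critical point $c$ satisfies $\rho(c)\leq4$. We call $h$
\emph{admissible} if all critical points of $F_h$ lie in $A(h)$.

Each class contains a \emph{model} $h_*$, with primitive $H_*$ and with
$F_*:=F_{h_*}$:
\begin{align*}
&\text{in }\cP:& h_*(t)&=2t,& H_*(t)&=t^2,& F_*(t)&=t+1/(2t);\\
&\text{in }\cE:& h_*(t)&=e^t,& H_*(t)&=e^t,& F_*(t)&=t+e^{-t}.
\end{align*}
The critical points are $\pm1/\sqrt2$ and the points of $2\pi i\Z$,
respectively. Their orbits run to $\infty$ on horizontal lines on which
$H_*$ tends to $+\infty$. So both models are admissible. Any $R\geq1$
works for them.

\subsection{The class $\cE$ near infinity}
For $h=e^P\in\cE$ the function $F$ has no finite asymptotic value. Indeed,
on an asymptotic path we would have $e^{-P(z)}\sim-z$. Then
$\re P(z)=O(\log|z|)$, so that a continuous branch of $\arg z$ is bounded
on the path. This gives $|P(z)|=O(\log|z|)$ on the path, which is
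impossible.

\begin{lemma}\label{rescale}
Let $h=e^P\in\cE$ and let $z_n\to\infty$, with $\rho(z_n)$ bounded. Put
\[
T_n(t):=z_n+\frac{t}{P'(z_n)}\quad\text{and}\quad
\lambda_n:=\frac{h(z_n)}{P'(z_n)}.
\]
Then $(H(z_n))$ and $(\lambda_n)$ are bounded, and
\begin{equation}\label{resc}
(H\circ T_n)'(t)=\lambda_ne^t(1+o(1)),\quad
T_n^{-1}(F(T_n(t)))=t+\frac{e^{-t}(1+o(1))}{\lambda_n}.
\end{equation}
\end{lemma}

\begin{proof}
Taylor's formula gives $P(T_n(t))-P(z_n)\to t$, which
implies~\eqref{resc}. Hence $(H\circ T_n-H(z_n))/\lambda_n$ tends to
$e^t-1$ and is univalent in $\D$ for large~$n$. By Koebe's one quarter
theorem, $|\lambda_n|\leq4\rho(z_n)$. Finally, $(H(z_n))$ is bounded
by~\eqref{Hrho}.
\end{proof}

The next lemma says that distant critical points behave like those of the
model, even after a perturbation.

\begin{lemma}\label{far}
For each $h\in\cE$ there is $k\in\N$ with the following property. Let
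$\iota_n$ be univalent in a domain containing $\{z:|H(z)|<r_n\}$, where
$r_n\to\infty$, and let $h_n$ be entire with
$(h_n\circ\iota_n)\iota_n'=h$. Suppose that $z_n\to\infty$, that
$\rho_h(z_n)\leq5$, and that $\iota_n(z_n)$ is a critical point
of~$F_{h_n}$. Then for large $n$ we have
\[
F_{h_n}^k(\iota_n(z_n))=\iota_n(y_n),
\]
where $y_n\to\infty$, the sequence $(H(y_n))$ is bounded, and
$\re H(y_n)>R_1+1$.
\end{lemma}

\begin{proof}
Let $x_0:=0$ and $x_{j+1}:=x_j+e^{-x_j}$. Then $x_j\to\infty$, and we
choose $k$ with $e^{x_k}>R_1+R+9$. By Lemma~\ref{rescale} the functions
$H\circ T_n$ are locally uniformly bounded. So \eqref{koebe} applies to
$u_n:=\iota_n\circ T_n$. With the resulting affine maps $L_n$ we deduce
from~\eqref{resc} that $h_n(L_n(t))L_n'=\lambda_ne^t(1+o(1))$, and thus
\[
L_n^{-1}(F_{h_n}(L_n(t)))=t+\frac{e^{-t}(1+o(1))}{\lambda_n}.
\]
The derivative of this function vanishes at~$0$. Hence $\lambda_n\to1$ and
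\[
F_{h_n}^k(\iota_n(z_n))=L_n(x_k+o(1))=\iota_n(y_n)
\quad\text{with}\quad y_n=T_n(x_k+o(1)).
\]
Now $y_n\to\infty$ and $H(y_n)=H(z_n)+e^{x_k}-1+o(1)$. Since
$|H(z_n)|\leq R+5$ by~\eqref{Hrho}, the conclusion follows.
\end{proof}

\subsection{Density of $A(h)$}
Maps in our classes are known to have no wandering domains, by theorems of
Sullivan and Stallard; see~\cite[\S4.5]{Ber93}. We give a direct proof of
the statement that we need. The argument leading to~\eqref{ratio} below is
a variant of arguments in~\cite{BFJK,MihRem}.

\begin{lemma}\label{dense}
If $h$ is admissible, then $A(h)$ is dense in~$\C$.
\end{lemma}

\begin{proof}
Put $A:=A(h)$. Let $E$ be the union of $\{z:\re H(z)\geq R_1+1\}$ and the
closure of the union of the critical orbits of~$F$. Then $E$ is closed and
forward invariant. If $h\in\cP$, there are only finitely many critical
orbits, all tending to~$\infty$, and so $E\subset A$.

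If $h\in\cE$, we apply Lemma~\ref{far} with $h_n=h$ and $\iota_n=\id$. It
shows that $\re H(F^k(c))>R_1+1$ for all but finitely many critical
points~$c$. As $h$ is admissible, this holds for all of them once $k$ is
increased. Thus
\begin{equation}\label{Ek}
\re H(F^k(z))\geq R_1+1\quad\text{for } z\in E,
\end{equation}
and again $E\subset A$. Moreover, $F'$ is bounded on~$E$. On the first $k$
iterates of the critical points this follows from~\eqref{resc}, since
$\lambda_n=1$ when $z_n$ is a critical point. On
$\{z:\re H(z)\geq R_1+1\}$ it follows from~\eqref{deriv}.

Suppose that $X:=\C\setminus A$ has an interior point~$z_0$. Since $A$ is
unbounded, no iterate of $z_0$ is a pole. Put $z_n:=F^n(z_0)$ and
$d_n:=\dist(z_n,E)>0$. As $E$ is forward invariant and contains all finite
critical and asymptotic values of~$F$, there are holomorphic maps
$\pi_n\colon\D\to\C$ with $\pi_n(0)=z_0$ and
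$F^n(\pi_n(s))=z_n+d_ns$. For $j\leq n$ the map $F^j\circ\pi_n$ omits~$E$.
Hence the $\pi_n$ form a normal family. Every limit function $\pi$
omits~$A$, because each point of $A$ is eventually mapped into the
interior of~$E$. Whether $\pi$ is constant or not, $\pi(\D)$ therefore
lies in the interior of~$X$. Consequently, for each $\theta<1$ we have
$\pi_n(D(0,\theta))\subset X$, and so $D(z_n,\theta d_n)\subset X$, for
large~$n$. This means that
\begin{equation}\label{ratio}
\frac{\dist(z_n,A)}{\dist(z_n,E)}\to1 .
\end{equation}
Since $z_0\notin A$, we have $\rho(z_n)\leq R_0$ for infinitely many~$n$.
We restrict to these~$n$. After passing to a further subsequence, one of
the following three cases occurs. In the last two we have $h\in\cE$,
by~\eqref{Hrho}, and we use the notation of Lemma~\ref{rescale}.

\emph{Case 1: $z_n\to z\in\C$.} Then $z\in X$. Since $E$ is a closed
subset of the open set~$A$, we have $\dist(z,A)<\dist(z,E)$. This
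contradicts~\eqref{ratio}.

\emph{Case 2: $z_n\to\infty$ and $\lambda_n\to\lambda\neq0$.} We may
assume that $(H(z_n))$ converges. By~\eqref{resc} the functions
$v_n:=H\circ F^k\circ T_n$ converge to a nonconstant entire function~$v$,
and $\re v(0)\leq R_1$. Let $\delta_1$ and $\delta_2$ be the distances
from $0$ to the sets where $\re v\geq R_1+\frac12$ and $\re v\geq R_1+1$,
respectively. Then $0<\delta_1<\delta_2<\infty$. We have $T_n(t)\in A$ if
$\re v_n(t)>R_1$, while $T_n(t)\notin E$ if $\re v_n(t)<R_1+1$,
by~\eqref{Ek}. So the upper limit of the quotient in~\eqref{ratio} is at
most $\delta_1/\delta_2$, a contradiction.

\emph{Case 3: $z_n\to\infty$ and $\lambda_n\to0$.} Now
$F'\circ T_n\to\infty$ by~\eqref{resc}. As $F'$ is bounded on~$E$, this
gives $d_n|P'(z_n)|\to\infty$. By~\eqref{ratio}, the image under $T_n$ of
any given compact set lies in $X$ for large~$n$. Also, by~\eqref{resc},
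\[
h(z_n)\bigl(F(T_n(t))-z_n\bigr)=\lambda_nt+e^{-t}(1+o(1))\to e^{-t}.
\]
Given $r>0$, it follows that for large $n$ the circle
$|z-z_n|=r/|h(z_n)|$ lies in~$X$. Thus $\re H\leq R_1$ on this circle. The
Borel--Carath\'eodory inequality for $H'(z_n)=h(z_n)$ now yields
\[
r\leq2(R_1-\re H(z_n))\leq2(R_1+R+R_0),
\]
which is false for large~$r$.
\end{proof}

\subsection{Fatou coordinates}\label{fatou}
The following constructions are the usual ones for parabolic points;
compare~\cite[\S10]{Mil}.

Let $h\in\cP\cup\cE$, let $\psi$ be a branch of $H^{-1}$ in $\Pi^+(R)$ and
put $\alpha:=\id+\frac12\log\psi'$. Let $A_\psi$ be the open set of points
whose orbit enters $\psi(\Pi^+(R_1))$. Thus $A(h)$ is the union of the
sets~$A_\psi$. For $z\in A_\psi$ and large $k$ we have
$F^k(z)=\psi(\zeta_k)$ with $\re\zeta_{k+1}\geq\re\zeta_k+\frac12$. By
Lemma~\ref{step} the limit
\begin{equation}\label{Phi}
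\Phi(z):=\lim_{k\to\infty}(\alpha(\zeta_k)-k)
\end{equation}
exists locally uniformly. So $\Phi$ is holomorphic in $A_\psi$ and
$\Phi\circ F=\Phi+1$. This equation shows that $\Phi$ is nonconstant in
$\psi(\Pi^+(R_1))$, and hence in every component of~$A_\psi$.

For the model we fix a branch $\chi$ of $H_*^{-1}$ in $\Pi^-(0)$, that is,
a branch of the square root or of the logarithm. We put
$\beta:=\id+\frac12\log\chi'$. Then $\beta(\xi)=\xi-b\log(-\xi)+c$ with a
constant~$c$, where $b=\frac14$ in $\cP$ and $b=\frac12$ in~$\cE$.

\begin{lemma}\label{Psi}
There is a nonconstant function $\Psi$, meromorphic in $\C$, such that
$\Psi(w+1)=F_*(\Psi(w))$ and
\[
\chi(\xi)=\Psi\bigl(\beta(\xi)+O(1/|\re\xi|)\bigr)
\quad\text{as }\re\xi\to-\infty .
\]
\end{lemma}

\begin{proof}
In $\Pi^-(-R_0)$ we have $F_*\circ\chi=\chi\circ G$, where
$G(\xi)=\xi+1+1/(4\xi)$ or $G(\xi)=\xi e^{1/\xi}$. In both cases
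$G(\xi)=\xi+1+b/\xi+O(\xi^{-2})$. The inverse of $G$ near $\infty$ thus
maps a half-plane $\Pi^-(x)$ into itself, decreases real parts there by at
least~$\frac12$, and satisfies
$\beta(G^{-1}(\xi))=\beta(\xi)-1+O(\xi^{-2})$. Therefore
\[
\Phi_*(\xi):=\lim_{j\to\infty}\bigl(\beta(G^{-j}(\xi))+j\bigr)
=\beta(\xi)+O(1/|\re\xi|)
\]
exists, and $\Phi_*\circ G^{-1}=\Phi_*-1$. After decreasing $x$ we have
$|\Phi_*'-1|\leq\frac12$ in $\Pi^-(x)$, so that $\Phi_*$ is univalent
there. By Rouch\'e's theorem its image contains $w-j$ for large $j\in\N$,
locally uniformly in $w\in\C$. The function
$\Psi(w):=F_*^j(\chi(\Phi_*^{-1}(w-j)))$ does not depend on the large
integer~$j$. It satisfies the functional equation and
$\Psi\circ\Phi_*=\chi$.
\end{proof}

\section{Proofs of Theorems~\ref{th1} and~\ref{th2}}
\subsection{Reduction to a perturbation result}
Both theorems follow from the next statement.

\begin{prop}
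Let $h$ be admissible of degree~$d$ and let $B$ be an open disk. Then
there are admissible functions $h_n$ of degree $d+1$, in the same class
as~$h$, such that $h_n\to h$ and $F_{h_n}$ has a repelling periodic point
in~$B$.
\end{prop}

Choose a nondecreasing function $\phi_1\colon[0,\infty)\to[0,\infty)$
which tends to $\infty$ and satisfies $\phi_1(r)\leq\phi(r)/3$ for
large~$r$. Put $W(r):=(1+r)^{\phi_1(r)}$. The entire functions $g$ with
\[
\|g\|:=\sup_{z\in\C}\frac{|g(z)|}{W(|z|)}<\infty
\]
form a Banach space containing all polynomials. Convergence in norm
implies locally uniform convergence, and for polynomials of bounded degree
the two notions agree.

\begin{proof}[Proof of Theorem~\ref{th1}]
Let $Y$ be the closure in this space of the set of admissible functions
in~$\cP$. It is nonempty since it contains the model. For a disk~$B$, let
$Y_B$ be the set of all $h\in Y\setminus\{0\}$ for which $F_h$ has a
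repelling periodic point in~$B$. This set is open in~$Y$, since repelling
cycles persist under perturbation, and it is dense by the Proposition. By
Baire's theorem some $h$ lies in $Y_B$ for all disks $B$ with rational
center and radius. The Fatou set of $F_h$ is then empty.

We have $F_h=N_f$ for $f(z):=\exp(-\int_0^zh(t)\,dt)$, and
$\log M(r,f)\leq r\|h\|W(r)\leq r^{\phi(r)}$ for large~$r$. If $h$ were a
polynomial, then $F_h$ would be a translation or have a parabolic fixed
point at~$\infty$, and its Fatou set would be nonempty. So $N_f$ is
transcendental.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th2}]
Let $Y$ now be the closure of the set of polynomials $P$ for which $e^P$
is an admissible function in~$\cE$. Let $Y_B$ be the set of all $g\in Y$
for which $z+e^{-g(z)}$ has a repelling periodic point in~$B$. If
$e^{P_n}\to e^P$, then $P_n\to P$ after adding suitable multiples of
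$2\pi i$. So the Proposition again shows that the open set $Y_B$ is dense.
As before we obtain $g\in Y$ such that $F(z):=z+e^{-g(z)}$ has empty Fatou
set. Then $g$ is nonconstant, so $F$ is transcendental. It has no fixed
points, and $\log M(r,F)\leq\|g\|W(r)+\log(2r)\leq r^{\phi(r)}$ for
large~$r$.
\end{proof}

It remains to prove the Proposition. We fix $h$ and~$B$, and use the model
from the class of~$h$, with the same $R$ for both. By Lemma~\ref{dense} we
may shrink $B$ so that $B\subset A_\psi$ for a branch $\psi$ of $H^{-1}$
in $\Pi^+(R)$. We keep the notation of~\S\ref{fatou}.

\subsection{Adding a branch point}
We shall use a theorem of Nevanlinna~\cite{Nev32}, in the form given by
Biswas and P\'erez-Marco~\cite[Theorems~1.1 and~1.2]{BisPer}. Let $X$ be a
Riemann surface and let $H\colon X\to\C$ be locally biholomorphic. Equip
$X$ with the path metric of $|dH|$. A point added in the metric completion
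is called a \emph{logarithmic branch point} if $H$ is a universal covering
from a punctured neighborhood of it onto a punctured disk.

\begin{thn}
Let $X$ be simply connected and $d\in\N$. The completion of $X$ consists
of $X$ and exactly $d$ logarithmic branch points if and only if there is a
biholomorphic map $u\colon\C\to X$ such that $(H\circ u)'=e^P$ with a
polynomial $P$ of degree~$d$.
\end{thn}

For $a\in\C$ with $\re a>R+20$ we put
$\Sigma_a:=\{\zeta:R<\re\zeta<\re a\}$ and
\[
S_a:=\C\setminus\psi\bigl(\overline{\Pi^+(\re a)}\bigr),\qquad
S_a^*:=\C\setminus\chi\bigl(\overline{\Pi^-(R-\re a)}\bigr).
\]
Each of the two removed sets is closed and bounded by a Jordan curve
through~$\infty$. So $S_a$ and $S_a^*$ are simply connected domains. They
contain the sets where $|H|<\re a$ and $|H_*|<\re a-R$, respectively. Let
$X_a$ be obtained from their disjoint union by identifying
\[
\psi(\zeta)\in S_a\quad\text{with}\quad\chi(\zeta-a)\in S_a^*
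\qquad\text{for }\zeta\in\Sigma_a .
\]
If $\zeta$ tends to a boundary point of $\Sigma_a$ or to~$\infty$, then at
least one of these two points leaves every compact subset of its domain.
Hence $X_a$ is Hausdorff, and thus a Riemann surface. It is simply
connected by van Kampen's theorem. The functions $H$ on $S_a$ and $a+H_*$
on $S_a^*$ define a holomorphic function $H_a\colon X_a\to\C$. With
$x:=(R+\re a)/2$, the surface $X_a$ is the union of the two pieces
\begin{equation}\label{pieces}
C_a:=\C\setminus\psi(\Pi^+(x))\quad\text{and}\quad
C_a^*:=\C\setminus\chi(\Pi^-(x-\re a)),
\end{equation}
which are closed in their respective planes.

If $h\in\cP$, then $H$ is proper on $C_a$ and $H_*$ is proper on~$C_a^*$.
So $H_a$ is proper. Hence $X_a$ is conformally equivalent to $\C$, and
$H_a$ becomes a polynomial. It has $d+1$ critical points, all simple:
those of $H$ and that of~$H_*$.

If $h\in\cE$, then a path of length less than $10$ for $|dH_a|$ which
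starts in $C_a$ stays in~$S_a$, and the same holds for $|dH|$. The
analogous statement is true for $C_a^*$ and~$S_a^*$. Thus the points added
in the completion of $X_a$ are the $d$ logarithmic branch points of~$H$,
which lie over $D(0,R)$, and the one of~$H_*$. So Nevanlinna's theorem
applies to $X_a$ with $d+1$ in place of~$d$.

In both cases we may therefore identify $X_a$ with~$\C$, and $h_a:=H_a'$
then has degree $d+1$ and lies in the class of~$h$. The inclusions become
univalent maps $\iota_a\colon S_a\to\C$ and
$\kappa_a\colon S_a^*\to\C$ with
\[
H_a\circ\iota_a=H\quad\text{and}\quad H_a\circ\kappa_a=a+H_* .
\]
We choose two distinct points $p_1,p_2$ with $\re H(p_j)<R$ and normalize
the identification by $\iota_a(p_j)=p_j$. Put $F_a:=F_{h_a}$ and
$L_a(t):=\kappa_a(0)+\kappa_a'(0)t$. By~\eqref{koebe} and the
normalization we have, as $\re a\to\infty$,
\begin{equation}\label{conv1}
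\iota_a\to\id,\qquad L_a^{-1}\circ\kappa_a\to\id,
\end{equation}
and consequently $h_a\to h$ and $(h_a\circ L_a)L_a'\to h_*$. Thus
\begin{equation}\label{conv2}
F_a\to F,\qquad L_a^{-1}\circ F_a\circ L_a\to F_* .
\end{equation}

The image of a branch of $H^{-1}$ in $\Pi^+(R)$ other than $\psi$ lies
in~$S_a$. The image of every branch of $H_*^{-1}$ in $\Pi^+(R)$ lies
in~$S_a^*$. Composing these branches with $\iota_a$ or $\kappa_a$ and
using~\eqref{trap}, we find that
\begin{equation}\label{keep}
\begin{aligned}
\iota_a(z)&\in A(h_a)&&\text{if }\re H(z)>R_1
\text{ and }z\notin\psi(\Pi^+(R)),\\
\kappa_a(t)&\in A(h_a)&&\text{if }\re H_*(t)>R_1 .
\end{aligned}
\end{equation}

\subsection{The passage through the strip}
The function
\[
\psi_a(\zeta):=\iota_a(\psi(\zeta))=\kappa_a(\chi(\zeta-a))
\]
is a branch of $H_a^{-1}$ in~$\Sigma_a$, and $\psi_a\to\psi$ as
$\re a\to\infty$. For large $\re a$ we put
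$\alpha_a:=\id+\frac12\log\psi_a'$, where the logarithm is fixed by
$|\log\psi_a'(R+1)-\log\psi'(R+1)|<1$. Then $\alpha_a\to\alpha$ in
$\Pi^+(R)$. Define
\[
\tau(a):=\alpha_a(a-1)-\beta(-1).
\]
We have $\alpha_a(a+\xi)-\beta(\xi)=a+\frac12\log\kappa_a'(\chi(\xi))$ for
some branch of the logarithm, and $\kappa_a'/\kappa_a'(0)\to1$
by~\eqref{conv1}. Hence
\begin{equation}\label{exit}
\alpha_a(a+\xi)=\tau(a)+\beta(\xi)+o(1)\quad\text{for }\xi\in\Pi^-(0),
\text{ as }\re a\to\infty .
\end{equation}

\begin{lemma}\label{phase}
Let $\sigma\in\C$. For all large $n\in\N$ there is $a_n$ with
$|a_n-n|\leq\sqrt n$ and $\tau(a_n)=n-\sigma$.
\end{lemma}

\begin{proof}
We first show that $\tau$ is continuous. Fix a smooth function
$\eta\colon\R\to[0,1]$ which is $0$ on $(-\infty,R+1]$ and $1$ on
$[R+2,\infty)$. For $a'$ close to $a$ the map
$s(\zeta):=\zeta+(a'-a)\eta(\re\zeta)$ is a quasiconformal homeomorphism
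from $\Sigma_a$ onto~$\Sigma_{a'}$. The map
$q:=\psi_{a'}\circ s\circ\psi_a^{-1}$ agrees with
$\iota_{a'}\circ\iota_a^{-1}$ over the part of $\Sigma_a$ where
$\re\zeta\leq R+1$, and with $\kappa_{a'}\circ\kappa_a^{-1}$ over the part
where $\re\zeta\geq R+2$. These two conformal maps extend $q$ to a
quasiconformal homeomorphism of $\C$ fixing $p_1$ and~$p_2$. As $a'\to a$,
its dilatation tends to~$1$, and so $q\to\id$. Thus
$\psi_{a'}=q\circ\psi_a\circ s^{-1}\to\psi_a$ in~$\Sigma_a$, which implies
that $\tau(a')\to\tau(a)$.

By~\eqref{deriv} we have
$|\alpha_a'(\zeta)-1|\leq2/\dist(\zeta,\partial\Sigma_a)$. Integrating
along the segment from $R+1$ to $a-1$ gives $\tau(a)=a+O(\log n)$ for
$|a-n|\leq\sqrt n$. For large $n$ the continuous map
$a\mapsto a-\tau(a)+n-\sigma$ therefore sends the closed disk
$|a-n|\leq\sqrt n$ into itself. By Brouwer's theorem it has a fixed
point~$a_n$.
\end{proof}

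Once $\sigma$ is given, we write $h_n,F_n,L_n,\iota_n,\dots$ for
$h_{a_n},F_{a_n},L_{a_n},\iota_{a_n},\dots$, and we put
\[
\Lambda(z):=\Psi(\Phi(z)+\sigma)\quad\text{for }z\in A_\psi .
\]

\begin{lemma}\label{transit}
If $z_n\to z\in A_\psi$ and $\Lambda(z)\neq\infty$, then
$L_n^{-1}(F_n^n(z_n))\to\Lambda(z)$.
\end{lemma}

\begin{proof}
Put $w:=\Phi(z)+\sigma$ and let $K\geq2R_0$ be large. The constants in the
terms $O(1/K)$ below do not depend on $K$ or~$n$. By~\eqref{Phi} there is
$k$ such that $F^k(z)=\psi(\zeta)$ with $\re\zeta>R+K$ and
$|\alpha(\zeta)-k-\Phi(z)|<1/K$. By~\eqref{conv2}, for large $n$ we have
$F_n^k(z_n)=\psi_n(\zeta_{n,k})$, where $\zeta_{n,k}\to\zeta$ and
$\alpha_n(\zeta_{n,k})\to\alpha(\zeta)$.

We now apply Lemma~\ref{step} repeatedly to~$\psi_n$. It gives
$F_n^j(z_n)=\psi_n(\zeta_{n,j})$ for $k\leq j\leq j_n$, where $j_n$ is the
first index with $\re\zeta_{n,j_n}>\re a_n-K$. In each step the real part
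increases by an amount between $\frac12$ and~$\frac32$. So the sum of the
error terms is at most a constant multiple of
\[
\sum_{j=k}^{j_n-1}\left(\frac1{(\re\zeta_{n,j}-R)^2}
+\frac1{(\re a_n-\re\zeta_{n,j})^2}\right)=O(1/K).
\]
With $\xi_n:=\zeta_{n,j_n}-a_n$ we thus have
$-K<\re\xi_n\leq-K+\frac32$ and
\begin{equation}\label{sum}
\alpha_n(a_n+\xi_n)=\Phi(z)+j_n+O(1/K).
\end{equation}

In particular, $\im\alpha_n(a_n+\xi_n)$ is bounded. So is
$\im\alpha_n(a_n+\re\xi_n)$, by~\eqref{exit} and since
$\tau(a_n)=n-\sigma$. On the vertical line through $a_n+\xi_n$ we have
$\re\alpha_n'\geq\frac12$ by~\eqref{deriv}. It follows that $(\xi_n)$ is
bounded. Hence \eqref{exit} and~\eqref{sum} give
\[
\beta(\xi_n)=w-(n-j_n)+O(1/K)
\]
for large~$n$. The integers $n-j_n$ are therefore bounded, and they are
positive if $K$ is large, since $\re\beta(\xi_n)\leq\re\xi_n$.

Consider any subsequence along which $n-j_n$ has a constant value $m$ and
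$\xi_n\to\xi$. By~\eqref{conv1} and Lemma~\ref{Psi},
\[
L_n^{-1}(F_n^{j_n}(z_n))=L_n^{-1}(\kappa_n(\chi(\xi_n)))
\to\chi(\xi)=\Psi(w'-m),
\]
where $w'=w+O(1/K)$. For large $K$ we have $\Psi(w')\neq\infty$. Since a
pole of $F_*$ can only be followed by the fixed point~$\infty$, the points
$\Psi(w'-m),\dots,\Psi(w'-1)$ are finite and are not poles of~$F_*$.
Applying~\eqref{conv2} $m$ times, we obtain
$L_n^{-1}(F_n^n(z_n))\to\Psi(w')$ along the subsequence. Thus every limit
point of $(L_n^{-1}(F_n^n(z_n)))$ has the form $\Psi(w+O(1/K))$. Letting
$K\to\infty$ completes the proof.
\end{proof}

\subsection{Proof of the Proposition}
We first choose~$\sigma$. By Lemma~\ref{dense}, applied to the model, the
set $\Psi^{-1}(A(h_*))$ is open and dense in~$\C$. As $F$ has only
countably many critical points, Baire's theorem shows that the set of all
$\sigma$ for which
\begin{equation}\label{generic}
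\Lambda(c)\in A(h_*)\quad\text{for every critical point }c\in A_\psi
\text{ of }F
\end{equation}
is dense. Since $F_*$ has infinitely many repelling periodic points,
Picard's theorem yields $w^*$ such that $t^*:=\Psi(w^*)\in\C$ is one of
them. The set $w^*-\Phi(B)$ is open, and we choose $\sigma$ in it
satisfying~\eqref{generic}. Then $\Lambda(z^*)=t^*$ for some $z^*\in B$.
Let $(a_n)$ be given by Lemma~\ref{phase}. We already know that $h_n$ has
the required class and degree and that $h_n\to h$.

By~\eqref{conv2} the map $L_n^{-1}\circ F_n\circ L_n$ has, for large~$n$,
a repelling periodic point $t_n^*$ with $t_n^*\to t^*$. By
Lemma~\ref{transit} the functions $L_n^{-1}\circ F_n^n$ converge uniformly
near $z^*$ to the nonconstant function~$\Lambda$. Hurwitz's theorem gives
$z_n^*\in B$ with $F_n^n(z_n^*)=L_n(t_n^*)$. So $B$ meets the Julia set
of~$F_n$. Repelling periodic points being dense in the Julia
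set~\cite{Ber93}, the disk $B$ contains one of them.

It remains to show that $h_n$ is admissible for large~$n$. Suppose that
for infinitely many $n$ there is a critical point $c_n$ of $F_n$ with
$c_n\notin A(h_n)$. We pass to subsequences without changing notation.
By~\eqref{pieces} we may assume that either $c_n=\iota_n(z_n)$ with
$z_n\in C_{a_n}$ for all~$n$, or $c_n=\kappa_n(t_n)$ with
$t_n\in C_{a_n}^*$ for all~$n$.

In the first situation we have $\rho_h(z_n)\leq5$. Otherwise there would
be a branch $\tilde\psi$ of $H^{-1}$ in $D(H(z_n),5)$ mapping the center
to~$z_n$. If its image were not contained in~$S_{a_n}$, then this disk
would lie in $\Pi^+(\re a_n-10)$ and $\tilde\psi$ would agree with $\psi$
there, contrary to $z_n\in C_{a_n}$. So $\iota_n\circ\tilde\psi$ would be
a branch of $H_n^{-1}$ in this disk, contradicting
$\rho_{h_n}(c_n)\leq4$. In the same way $\rho_{h_*}(t_n)\leq5$ in the
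second situation.

We note that by \eqref{conv1}, \eqref{conv2} and~\eqref{keep} the
following hold for large~$n$:
\begin{itemize}
\item[(i)] if $y_n\to y\in A(h)\setminus A_\psi$, then $y_n\in A(h_n)$;
\item[(ii)] if $s_n\to s\in A(h_*)$, then $L_n(s_n)\in A(h_n)$.
\end{itemize}
Indeed, a fixed iterate of $F$ or $F_*$ maps the limit point into the open
set described in the corresponding line of~\eqref{keep}. We now
distinguish three cases.

\emph{Case 1: $c_n=\iota_n(z_n)$ and $z_n\to z\in\C$.} Then $c_n\to z$.
From $h_n'(c_n)=h_n(c_n)^2$ we obtain $h'(z)=h(z)^2$. Thus $z$ is a
critical point of~$F$, and $z\in A(h)$. If $z\notin A_\psi$, then
$c_n\in A(h_n)$ by~(i). If $z\in A_\psi$, then
$L_n^{-1}(F_n^n(c_n))\to\Lambda(z)\in A(h_*)$ by Lemma~\ref{transit}
and~\eqref{generic}. Hence $F_n^n(c_n)\in A(h_n)$ by~(ii), and again
$c_n\in A(h_n)$.

\emph{Case 2: $c_n=\kappa_n(t_n)$ and $t_n\to t\in\C$.} Then
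$L_n^{-1}(c_n)\to t$, and as in Case~1 we see that $t$ is a critical point
of~$F_*$. So $t\in A(h_*)$, and $c_n\in A(h_n)$ by~(ii).

\emph{Case 3: $z_n\to\infty$ or $t_n\to\infty$.} By~\eqref{Hrho} this can
happen only in the class~$\cE$. If $c_n=\iota_n(z_n)$, then
Lemma~\ref{far} gives $F_n^k(c_n)=\iota_n(y_n)$ with $\re H(y_n)>R_1+1$,
where $H(y_n)$ is bounded and $y_n\to\infty$. Since $\psi(H(y_n))$ is
bounded, we have $y_n\notin\psi(\Pi^+(R))$ for large~$n$. Thus
$c_n\in A(h_n)$ by the first line of~\eqref{keep}. If
$c_n=\kappa_n(t_n)$, we apply Lemma~\ref{far} to $h_*$ and~$\kappa_n$, and
the second line of~\eqref{keep} gives the same conclusion.

In each case we have reached a contradiction. This proves the Proposition,
and with it Theorems~\ref{th1} and~\ref{th2}.\qed

\section{Remarks}\label{remarks}
\subsection*{1.}
The growth conditions are best possible. If $f$ is nonconstant and
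zero-free, and if $\log\log M(r,f)/\log r$ is bounded on some sequence of
$r$-values tending to~$\infty$, then $f=e^Q$ with a polynomial~$Q$, by the
Borel--Carath\'eodory inequality. Then $N_f$ is a translation or has a
parabolic basin at~$\infty$. If a transcendental entire function $F$
without fixed points satisfies the same condition, then $F=F_h$ with
$h\in\cE$. By~\S\ref{admissible} it then has an invariant Baker domain.
Thus, for $\phi$ with $\liminf_{r\to\infty}\phi(r)<\infty$, there are no
examples even with the weaker properties obtained in~\cite{Ber10,Ber15}.

\subsection*{2.}
For the function $f$ of Theorem~\ref{th1} or of the Corollary, Montel's
theorem shows that the points whose $N_f$-orbit meets a given disk form an
open and dense set. So for a residual set of starting values Newton's
method produces a sequence which is dense in~$\C$. We do not know whether
this can be achieved for almost all starting values.

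\subsection*{3.}
The functions in~\cite{Ber10,Ber15} are given by explicit formulas. Ours
are not, because the position of each new branch point depends on the
dynamics at the previous stage. It would be interesting to have an
explicit Newton function with empty Fatou set.

\end{document}
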